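\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf THE BLACK HOLE INTERIOR AND\\[2mm] CONFORMAL QUANTUM MECHANICS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\medskip

The compact Hamiltonian $L_0$ of conformal mechanics is known to translate the global time of the near-horizon geometry of an extreme RN black hole. We extend this correspondence to the exact black hole, interior included. An energy-dependent change of the radial coordinate, analytic across the horizon, turns the exact wave equation into that of conformal mechanics with a running coupling $g(E)$, up to one resonant term at exceptional masses. A particle which passes through the interior acquires the phase $-2\pi r_0(g(E))$, where $r_0$ is the lowest eigenvalue of $L_0$. The singularity enters only at order $E^{2r_0-1}$. For $r_0>3/2$ we show that $L_0$ describes a state of energy $\sim 1/a$, up to a time shift, for $o(a^2)$ horizon crossings and no longer. We also show that no exact Hamiltonian for the passage has a normalizable ground state.

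\bigskip

1. The conformal mechanics of De Alfaro, Fubini and Furlan \cite{DFF} (DFF) describes a charged particle near the horizon of an extreme Reissner-Nordstr\"om (RN) black hole \cite{CDKKTV}. Its Hamiltonian $H$ has no ground state, and DFF replaced it by $L_0$,
\begin{equation}
H={p^2\over2}+{g\over 2x^2}\ ,\qquad K={x^2\over2}\ ,\qquad L_0={1\over2}\Big(aH+{K\over a}\Big)\ .
\end{equation}
The eigenvalues of $L_0$ are $r_0,r_0+1,\dots$, with $r_0(g)={1\over2}(1+\sqrt{g+1/4})$. Kallosh \cite{K} identified $L_0$ with the translation of the global time $\tau$ of $adS_2$, which is regular at the horizon. She suggested that such a quantum mechanics might describe the black hole interior.

The correspondence has since been sharpened. Canonical transformations remove the limit of large charge taken in \cite{CDKKTV}, and apply to rotating black holes too \cite{BGIK,GN}. Moretti and Pinamonti \cite{MP} proved the identification of $L_0$ for a neutral Klein-Gordon particle on $adS_2$. All these works start from the near-horizon geometry. The black hole itself has no Killing vector $\partial_\tau$, and they leave open what $L_0$ computes there.

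Waves on the exact geometry have been studied separately. The exterior solutions are organized by a renormalized angular momentum \cite{MST}, which is a monodromy exponent \cite{CLMR} and has been interpreted as an anomalous dimension \cite{ILPZ}. For extreme RN see \cite{DFOR}. In the interior, Gajic \cite{Gajic} proved that waves extend across the extreme Cauchy horizon, and a scattering theory between the two non-extreme horizons was built in \cite{KS}. We have not found a calculation which follows a quantum state through the extreme black hole and compares it with $L_0$.

One part of the $\tau$ evolution survives in the exact geometry. The maximal extension \cite{Carter} is an infinite chain of exterior and interior regions, and the shift from one exterior to the next is an isometry. In $adS_2$ this shift is $\tau\to\tau+2\pi$, and it acts on states as $e^{-2\pi iL_0}=e^{-2\pi ir_0}$. We will show that in the black hole it acts on low-energy states as $U(H)^2$, where
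\begin{equation}\label{main}
U(E)=\exp\big[-i\pi h(E)+i\delta_+(E)+i\delta_-(E)\big]\ ,\qquad h(E)=r_0(g(E))\ .
\end{equation}
The running coupling $g(E)$ is analytic at $E=0$, where it takes its near-horizon value. It is determined by a neighbourhood of the horizon. Spatial infinity and the singularity enter only through the phases $\delta_\pm$, which are of order $E^{2r_0-1}$, up to a logarithm at exceptional masses. The result of \cite{K} accounts for the limit $E\to0$ of (\ref{main}). The full formula tells us how long $L_0$ remains valid and what replaces it afterwards.

\bigskip

2. Let us set up the quantum problem. In units of the black hole radius, with $r=1+\rho$,
\begin{equation}
ds^2=-{\rho^2\over r^2}dt^2+{r^2\over\rho^2}d\rho^2+r^2d\Omega^2\ ,\qquad A={\rho\over r}\,dt\ .
\end{equation}
The exterior is $\rho>0$ and the interior is $-1<\rho<0$. Take a Klein-Gordon test particle of mass $m$, charge $q$ and angular momentum $\ell$, with covariant derivative $\partial-iqA$. We assume $m>|q|$ and return to $m=q$ later. A mode $e^{-iEt}R(\rho)$, times a normalized spherical harmonic, satisfies
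\begin{equation}\label{rad}
(\rho^2R')'+\Big[{r^2(Er+q\rho)^2\over\rho^2}-m^2r^2-\ell(\ell+1)\Big]R=0\ .
\end{equation}
The energy at infinity is $E+q$, so the particle is trapped for $0<E<m-q$. In the exterior we require $R$ to decay as $\rho\to\infty$. The singularity $\rho=-1$ is an ordinary point of (\ref{rad}) and needs a boundary condition. We allow any of
\begin{equation}\label{bc}
R'(-1)=\gamma R(-1)\ ,\qquad 0\le\gamma\le\infty\ .
\end{equation}
It is convenient to define
\begin{equation}
\mu=m^2-q^2\ ,\quad c_0=\mu+\ell(\ell+1)=h_0(h_0-1)\ ,\quad \nu=2h_0-1=\sqrt{4c_0+1}\ .
\end{equation}
In the variable $\sigma=1/\rho$, with $\hat q=q+2E$, eq.~(\ref{rad}) becomes
\begin{equation}\label{schr}
R_{\sigma\sigma}+\big[E^2+2E\hat q\,\rho+\rho^2V\big]R=0\ ,\qquad V=V_0+V_1\rho+V_2\rho^2\ ,
\end{equation}
where
\begin{equation}
V_0=-c_0+6qE+6E^2\ ,\quad V_1=-2\mu+6qE+4E^2\ ,\quad V_2=-\mu+2qE+E^2\ .
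\end{equation}
The near-horizon limit replaces $\hat q$ by $q$ and $V$ by $-c_0$. This gives the wave equation on $adS_2$, with $SO(1,2)$ Casimir $c_0$. It is a Coulomb wave equation.

We will use the following standard facts \cite{DLMF}. For real $\eta$ and $h>1/2$, the equation $Y''+[1-2\eta/X-h(h-1)/X^2]Y=0$ has solutions $F_h(\eta,X)$ and $G_h(\eta,X)$ with $F'G-FG'=1$. (The usual label is $h-1$.) As $X\to\infty$ they approach $\sin\theta$ and $\cos\theta$, where
\begin{equation}\label{theta}
\theta=X-\eta\log 2X-{\pi\over2}(h-1)+\arg\Gamma(h+i\eta)\ .
\end{equation}
As $X\to0$ they behave as
\begin{equation}\label{small}
F\simeq CX^h\ ,\qquad G\simeq {X^{1-h}\over(2h-1)C}\ ,\qquad C=C(h,\eta)>0\ .
\end{equation}
Both limits are locally uniform in $h$ and $\eta$.

The near-horizon solutions of positive energy are
\begin{equation}\label{ads}
\Phi=\int_0^\infty{dE\over\sqrt{\pi E}}\,\psi(E)\,e^{-iEt}F_{h_0}(-q,E\sigma)\ .
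\end{equation}
They carry the DFF representation with $g=4c_0+3/4$ and $r_0=h_0$. In it $H=E$ and $K=-\partial_EE\partial_E+\nu^2/4E$ (see \cite{MP} for $q=0$). The ground state of $L_0$ is $\psi\propto E^{h_0-1/2}e^{-aE}$, for which (\ref{ads}) gives
\begin{equation}
\Phi\propto\sigma^{h_0}(a+it+i\sigma)^{-h_0+iq}(a+it-i\sigma)^{-h_0-iq}\ .
\end{equation}
In global coordinates, $t\pm\sigma=a\tan{\tau\pm\vartheta\over2}$, this is $e^{-ih_0\tau}e^{-q\vartheta}\sin^{h_0}\vartheta$ up to a gauge transformation. It is stationary in $\tau$, as \cite{K} requires.

\bigskip

3. We now remove the near-horizon approximation by a change of coordinate. The statement holds for any $V(\rho,E)$ and $\hat q(E)$ which are real and analytic near the origin, with $V(0,0)=-c_0$.

{\it There are functions $\xi(\rho,E)$, $c(E)$ and $d(E)$, real and analytic for $|\rho|<\rho_0$ and $|E|<E_0$, with $c(0)=c_0$, such that the substitution
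\begin{equation}\label{change}
\zeta=\sigma+\xi(\rho,E)\ ,\qquad R=(d\zeta/d\sigma)^{-1/2}\,y(\zeta)
\end{equation}
turns (\ref{schr}) exactly into
\begin{equation}\label{normal}
y_{\zeta\zeta}+\Big[E^2+{2E\hat q\over\zeta}-{c(E)\over\zeta^2}+{d(E)\over\zeta^{\nu+2}}\Big]y=0\ .
\end{equation}
Here $d\equiv0$ unless $\nu$ is a positive integer.}

Note that $1/\zeta=\rho/(1+\rho\xi)$ is a regular coordinate on both sides of the horizon. Eq.~(\ref{change}) is a Liouville transformation \cite{Olver}, and the equivalence of singular points under such transformations is studied in \cite{Klimes}. Here we need a single transformation, on a fixed disc, which stays analytic at $E=0$, where the singular point changes from irregular to regular.

To prove the statement, put $j=d\zeta/d\sigma=1-\rho^2\xi'$ and $k=1+\rho\xi$, with primes denoting $d/d\rho$. The substitution works if the bracket in (\ref{schr}) equals $j^2$ times the bracket in (\ref{normal}), plus half the Schwarzian derivative $\{\zeta,\sigma\}$. Subtract $E^2+2E\hat q\rho$ and divide by $\rho^2$. The condition becomes
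\begin{align}\label{master}
V={}&-E^2(1+j)\xi'-2E\hat q\,{\xi+(1+j)\rho\xi'\over k}-c\,{j^2\over k^2}+d\,{\rho^\nu j^2\over k^{\nu+2}}\nonumber\\
&+{(\rho^2j')'\over2j}-{3\rho^2j'^2\over4j^2}\ .
\end{align}
No negative powers of $\rho$ remain.

Let ${\cal B}_N$ be the Banach algebra of series $\sum f_n\rho^n$ with norm $\sum(1+n)^N|f_n|$. Differentiation maps ${\cal B}_N$ boundedly to ${\cal B}_{N-1}$, and $j$ and $k$ are invertible for small $\xi\in{\cal B}_3$. The right side of (\ref{master}) is therefore a holomorphic ${\cal B}_0$-valued function of such $\xi$ and of $c,d,E,\hat q$. At $\xi=d=E=0$, $c=c_0$, it equals $-c_0$. Its linearization at this point is diagonal:
\begin{equation}
\delta c\mapsto-\delta c\ ,\qquad \delta\xi=\rho^{n-1}\mapsto{n\over2}(\nu^2-n^2)\rho^n\quad(n\ge1)\ ,\qquad \delta d\mapsto\delta d\,\rho^\nu\ .
\end{equation}
If $\nu$ is not a positive integer we set $d=0$. The coefficients never vanish and grow as $n^3$, so the linearization is an isomorphism from $\mathbb C\oplus{\cal B}_3$ to ${\cal B}_0$. If $\nu$ is a positive integer we set the coefficient of $\rho^{\nu-1}$ in $\xi$ to zero and use $d$ in its place. This again gives an isomorphism.

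The implicit function theorem now solves (\ref{master}), holomorphically in the data, when $E$ and the norm of $V+c_0$ are small. The rescaling $\rho\to\epsilon\rho$, $E\to\epsilon E$ preserves the form of (\ref{schr}) and replaces $V(\rho)$ by $V(\epsilon\rho)$. Both conditions are therefore met if we choose first $\epsilon$ and then $E_0$ small. The solution is locally unique, so it is real for real data. This proves the statement.

Thus for $d=0$ the exact wave equation is the $adS_2$ equation with the running coupling
\begin{equation}
g(E)=4c(E)+{3\over4}\ ,\qquad h(E)=r_0(g(E))={1\over2}+\sqrt{c(E)+{1\over4}}\ .
\end{equation}
We keep these definitions when $d\neq0$. For $d=0$ the monodromy around $\rho=0$ has eigenvalues $e^{\pm2\pi ih}$, so $h-1$ is the renormalized angular momentum of \cite{MST,CLMR}. The radial equation of the extreme Kerr-Newman black hole also has the form (\ref{schr}), and the statement applies to it.

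There is a by-product. Integrating (\ref{normal}) from $\sigma$ to $\sigma+\xi$ gives $R=S\,y(\sigma)+\hat S\,y_\sigma(\sigma)$. The coefficients of the equation along this segment are analytic in $(\rho,E)$, and hence so are $S$ and $\hat S$. A representation of this form was conjectured for the doubly confluent Heun equation in \cite{DFOR}, eq.~(3.58), after a check to finite order. For non-integer $\nu$ we obtain it with convergent coefficients.

We will need $h=h_0+h_1E+h_2E^2+\dots$ for $\nu>2$. This covers all $\ell\ge1$, and also $\ell=0$ when $\mu>3/4$. With $\xi=\xi_0+\xi_1\rho+\dots$, the first three powers of $\rho$ in (\ref{master}) give
\begin{align}
V_0&=-c-2E\hat q\,\xi_0-2E^2\xi_1\ ,\nonumber\\
V_1&=2c\,\xi_0+2E\hat q\,(\xi_0^2-3\xi_1)+O(E^2)\ ,\\
V_2&=(4c-3)\xi_1-3c\,\xi_0^2+O(E)\ .\nonumber
\end{align}
Define
\begin{equation}
\lambda={\mu\over c_0}\ ,\qquad \kappa={c_0\lambda(3\lambda-1)\over4c_0-3}\ ,\qquad \Lambda=3-6\lambda+\lambda^2+3\kappa\ .
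\end{equation}
Then $\xi_0=-\lambda+q\Lambda E/c_0+O(E^2)$ and $\xi_1=\kappa+O(E)$, so
\begin{equation}
c=c_0-2q(3-\lambda)E-\Big(6-4\lambda+2\kappa+{2q^2\Lambda\over c_0}\Big)E^2+O(E^3)\ .
\end{equation}
From $h(h-1)=c$ we obtain $h_1=-2q(3-\lambda)/\nu$ and
\begin{equation}\label{h2}
-\nu h_2=(6-4\lambda+2\kappa)+{2q^2\over c_0}\Big[\Lambda+{2c_0\over4c_0+1}(3-\lambda)^2\Big]\ .
\end{equation}
At $m=q=0$ this gives $h_2=-6/(2\ell+1)$, in agreement with eq.~(3.29) of \cite{DFOR}.

{\it For $\nu>2$ one always has $h_2<0$.} Indeed, $c_0>3/4$ and $0\le\lambda\le1$. If $\lambda\ge1/3$, then $\kappa\ge\lambda(3\lambda-1)/4\ge0$ and $2c_0/(4c_0+1)>3/8$. The square bracket in (\ref{h2}) then exceeds $(51-72\lambda+29\lambda^2)/8\ge1$. If $\lambda<1/3$, then $\ell\ge1$ and $c_0\ge2$, so $\kappa\ge-1/30$ and $\Lambda>0$. In both cases $6-4\lambda+2\kappa>0$.

\bigskip

4. Let us follow the particle through the horizons. Label the regions by an integer $n$, even for exteriors and odd for interiors, each with coordinates $(t,\rho)$. Put
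\begin{equation}
\rho_*=\rho+2\log|\rho|-{1\over\rho}\ ,\qquad \chi=\rho+\log|\rho|\ ,\qquad \Sigma=E\rho_*+q\chi\ .
\end{equation}
For even $n$, regions $n$ and $n+1$ are joined in the coordinates $(v=t+\rho_*,\rho)$. In these coordinates $A+d\chi$ is regular, and the regular field is $e^{iq\chi}\Phi$. For odd $n$ one uses $(u=t-\rho_*,\rho)$ and $e^{-iq\chi}\Phi$.

For $E>0$, eq.~(\ref{schr}) has an irregular singular point of rank one at $\sigma=\infty$. By the standard theorem (\cite{Olver}, Ch.~7) it has a solution asymptotic to $e^{iE\sigma}\sigma^{i\hat q}$ times a power series in $\rho$. The expansion holds in the sector $-\pi<\arg\sigma<2\pi$, locally uniformly and analytically in $E$. This sector contains both real directions. Hence on the two sides of the horizon there are solutions $e^{-i\Sigma}b(\rho,E)$, where $b$ is smooth through $\rho=0$ and $b(0,E)=1$.

Let $R_+$ and $R_-$ be the real solutions in the exterior and the interior which obey the boundary conditions. We normalize them to oscillate with unit amplitude at the horizon:
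\begin{equation}
R_\pm=B_\pm e^{-i\Sigma}b+\bar B_\pm e^{i\Sigma}\bar b\ ,\qquad |B_\pm|={1\over2}\ .
\end{equation}
A trapped state is given in region $n$ by
\begin{equation}\label{packet}
\Phi_n=\int_0^{m-q}{dE\over\sqrt{\pi E}}\,\psi_n(E)\,e^{-iEt}R_\pm(\rho,E)\ .
\end{equation}
Take $\psi_n$ smooth, with compact support in the open interval. In the $v$ chart, the first term of $R_\pm$ contributes $B_\pm e^{-iEv}b$ to the regular field. The second term carries a factor $e^{2iE\rho_*}$. Repeated integration by parts in $E$ shows that its contribution vanishes at $\rho=0$ with all derivatives.

The field is therefore continuous across this horizon if and only if $B_-\psi_{n+1}=B_+\psi_n$, and it is then smooth. In the $u$ chart the condition is $\bar B_+\psi_{n+1}=\bar B_-\psi_n$. Since $|B_+|=|B_-|$, both conditions read
\begin{equation}\label{U}
\psi_{n+1}=U(E)\,\psi_n\ ,\qquad U=B_+/B_-\ ,\qquad |U|=1\ .
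\end{equation}
The Klein-Gordon flux through each horizon is $\int|\psi_n|^2dE$. So the Hilbert space of trapped states is $L^2(0,m-q)$, and $U(H)$ is unitary on it. The solutions selected by the boundary conditions depend analytically on $E$, so $U$ is analytic on $0<E<m-q$.

Now let $E<E_0$ and use the coordinate $\zeta$. Let $\theta_\pm$ be the phase (\ref{theta}) with $X=E|\zeta|$, $\eta=\mp\hat q$ and $h=h(E)$. Define $\delta_\pm$ by $R_\pm\simeq\sin(\theta_\pm+\delta_\pm)$ at the horizon. Because $\xi$ is continuous at $\rho=0$,
\begin{equation}
\theta_\pm=\pm(\theta_0-\Sigma)-{\pi\over2}(h-1)+o(1)\ ,
\end{equation}
with the same constant $\theta_0=E\xi_0+\hat q\log2E-\arg\Gamma(h+i\hat q)$ on both sides. Therefore
\begin{equation}
B_\pm=\pm{1\over2i}\exp\Big[i\theta_0\mp{i\pi\over2}(h-1)\pm i\delta_\pm\Big]\ .
\end{equation}
The constant $\theta_0$ cancels in the ratio, and we obtain (\ref{main}). The same calculation for (\ref{ads}) has $h=h_0$ and $\delta_\pm=0$, and returns $U^2=e^{-2\pi iL_0}$.

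It remains to estimate $\delta_\pm$. Consider first $E=0$, where (\ref{rad}) reads
\begin{equation}
(\rho^2R')'=[\mu r^2+\ell(\ell+1)]R\ .
\end{equation}
Near the horizon a solution behaves as $|\rho|^{-h_0}$ or as $|\rho|^{h_0-1}$. Suppose that a solution obeying the boundary condition had the second behaviour. Multiply by $R$ and integrate over its region. The boundary term at the horizon vanishes, and
\begin{equation}
\int\big(\rho^2R'^2+[\mu r^2+\ell(\ell+1)]R^2\big)\,d\rho
\end{equation}
equals $0$ in the exterior and $-R(-1)R'(-1)\le0$ in the interior. This forces $R=0$. So both static solutions grow as $|\rho|^{-h_0}$.

For small $E>0$ we work on one side, with $z=|\zeta|\ge z_1$ for a fixed large $z_1$. Let $y$ be the solution which obeys the boundary condition. We normalize it so that its Cauchy data at $z_1$ are continuous and nonzero at $E=0$. This is possible in the exterior because $V_2<0$ at $E=0$. Put
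\begin{equation}
\hat F={F_h(\mp\hat q,Ez)\over CE^h}\ ,\qquad \hat G=CE^{h-1}G_h(\mp\hat q,Ez)\ ,\qquad w={z\over1+Ez}\ .
\end{equation}
These functions have unit Wronskian and tend to $z^{h_0}$ and $z^{1-h_0}/\nu$ as $E\to0$. By (\ref{theta}) and (\ref{small}) they obey $|\hat F|\lesssim w^h$ and $|\hat G|\lesssim w^{1-h}$, uniformly in $E$.

Write $y=\alpha\hat F+\beta\hat G$ and $y_z=\alpha\hat F_z+\beta\hat G_z$. With $P=d\,\zeta^{-\nu-2}$, eq.~(\ref{normal}) gives
\begin{equation}
\alpha_z=-Py\,\hat G\ ,\qquad \beta_z=Py\,\hat F\ .
\end{equation}
Since $w$ increases with $z$ and $h>1/2$, integration yields
\begin{equation}\label{gron}
|y|\,w^{-h}\lesssim1+\int_{z_1}^z w|P|\;|y|\,w^{-h}\,dz'\ .
\end{equation}
Here $w|P|\lesssim z^{-\nu-1}$ is integrable, so Gronwall's inequality gives $|y|\lesssim w^h$. Hence $|\alpha_z|\lesssim z^{-\nu-1}$. By dominated convergence, $\alpha(\infty)$ tends as $E\to0$ to the coefficient of $z^{h_0}$ in the static solution. We have just shown that this coefficient is not zero.

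If $d=0$, then $\beta$ is independent of $z$ and bounded as $E\to0$. Otherwise we use $2h=\nu+1+O(E)$ and $1\lesssim w\le1/E$ to get $|\beta_z|\lesssim z^{-1}(1+Ez)^{-\nu-1}$. This gives $\beta=O(\log E)$. Choosing the signs of $R_\pm$ so that $|\delta_\pm|<\pi/2$, we find
\begin{equation}\label{delta}
\tan\delta_\pm=C^2E^{2h-1}{\beta(\infty)\over\alpha(\infty)}=
\begin{cases}O(E^\nu)\ ,&\nu\notin\mathbb Z\ ,\\ O(E^\nu\log E)\ ,&\nu\in\mathbb Z\ .\end{cases}
\end{equation}
The same bounds show that $R_\pm\to F_{h_0}(\mp q,E|\sigma|)$ as $E\to0$, uniformly for $E|\sigma|$ in compact subsets of $(0,\infty)$.

The power $E^\nu$ is familiar from matched asymptotic expansions outside extreme horizons \cite{FLMV}, and here it cannot be improved. For two different values of $\gamma$, the combination $\beta^{(1)}\alpha^{(2)}-\beta^{(2)}\alpha^{(1)}$ is the Wronskian of the two solutions. It is independent of $z$ and nonzero at $E=0$. So for every $\nu$,
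\begin{equation}\label{diff}
\delta_-^{(1)}-\delta_-^{(2)}=\Delta\,E^\nu\,(1+o(1))\ ,\qquad \Delta\neq0\ .
\end{equation}

{\it Thus each horizon crossing in the exact black hole acts by (\ref{main}), with $\delta_\pm$ bounded by (\ref{delta}). The boundary condition at the singularity first enters at order $E^\nu$.}

The particle with $m=q\ge0$, which is the supersymmetric case of \cite{CDKKTV}, can be included. It is not trapped, so we require an outgoing wave at infinity. For $\ell=0$ we also take $\gamma\ne0$, so that the static argument still applies. The function $\rho R$ obeys a Coulomb equation in $\rho$, with momentum $\sqrt{V_2}\to0$ and charge parameter $-V_1/(2\sqrt{V_2})\to0$, perturbed by a potential $O(E\rho^{-3})$. The estimate (\ref{gron}), run inward from infinity with $w^{1-h}$ in place of $w^h$, shows that the suitably normalized outgoing solution tends to $R=\rho^{-\ell-1}=\rho^{-h_0}$. Hence (\ref{main}) and (\ref{delta}) hold, with a complex $\delta_+$ which accounts for escape to infinity.

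\bigskip

5. We can now compare the black hole with $L_0$. Let $m>|q|$. Take any normalized $\phi\in L^2(0,\infty)$ and the state
\begin{equation}
\psi_0(E)=\sqrt a\,\phi(aE)\ ,\qquad a\to\infty\ .
\end{equation}
We cut it off at $E=E_0$, which changes its norm by $o(1)$. Every eigenstate of $L_0$ has this form. After $n$ crossings the exact state is $\psi_n=U^n\psi_0$, while conformal mechanics predicts $e^{-i\pi nh_0}\psi_0$.

Let $\nu>2$. By (\ref{main}) and (\ref{delta}), the phase of $U$ is $-\pi(h_0+h_1E+h_2E^2)+o(E^2)$. If $n/a^2\to T<\infty$, dominated convergence in the variable $X=aE$ gives
\begin{equation}\label{limit}
\big\|\,e^{i\pi n(h_0+h_1H)}\psi_n-e^{-i\pi h_2Ta^2H^2}\psi_0\,\big\|\to0\ .
\end{equation}
The term $h_1$ only shifts the time $t$ in region $n$ by $\pi h_1n$, and it vanishes for a neutral particle. For $T=0$ we therefore recover the $L_0$ evolution. If $\phi$ is smooth and compactly supported in $(0,\infty)$, the convergence of $R_\pm$ extends this to the fields. After the time shift, the difference between (\ref{packet}) and the $adS_2$ solution tends to zero locally uniformly in $t/a$ and $\sigma/a$, in interior and exterior regions alike.

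For $T>0$ no time shift restores the agreement, since (\ref{limit}) gives
\begin{equation}
\sup_{t_0}\big|\langle\psi_0,e^{it_0H}\psi_n\rangle\big|\ \to\ \sup_{t}\Big|\int_0^\infty|\phi(X)|^2e^{itX-i\pi h_2TX^2}dX\Big|<1\ .
\end{equation}
The inequality holds because $h_2\ne0$. The modulus of the integral is then less than one for each $t$. It is also continuous in $t$ and tends to zero as $|t|\to\infty$.

{\it Thus, for $\nu>2$ and up to a time shift, $L_0$ describes the exact evolution for $n=o(a^2)$ horizon crossings, and it fails at $n\sim a^2$.} In $adS_2$ the DFF length $a$ can be changed by a dilatation, and in \cite{K} it was set equal to the $adS$ radius. In the black hole it is physical, and it determines the lifetime of the DFF ground state.

The running coupling extends the description. For any $\nu$, eq.~(\ref{delta}) and dominated convergence give
\begin{equation}
\big\|\psi_n-e^{-i\pi n\,r_0(g(H))}\psi_0\big\|\to0\qquad\mbox{for } n=o(a^\nu)\ ,
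\end{equation}
with $a^\nu$ replaced by $a^\nu/\log a$ for integer $\nu$. The right-hand state does not depend on $\gamma$. On the other hand, let $n/a^\nu\to T$. By (\ref{diff}), the states evolved with two different values of $\gamma$ have the limiting overlap $\int|\phi|^2e^{i\Delta TX^\nu}dX$. It equals one for $T=0$ and has modulus less than one for $T>0$. {\it The particle therefore begins to feel the singularity after $n\sim a^{2h_0-1}$ crossings, and not before.}

One may ask whether a better choice of Hamiltonian would keep a ground state for all times. Suppose that a self-adjoint operator $\cal L$ on the trapped states generates the shift to the next exterior, up to a time translation and a constant phase:
\begin{equation}
e^{-2\pi i{\cal L}}=e^{i\varphi+it_0H}\,U(H)^2\ .
\end{equation}
If $\cal L$ had a normalizable eigenstate, the function $e^{it_0E}U(E)^2$ would be constant on a set of positive measure. Being analytic, it would be constant on the whole interval. Its expansion at $E=0$ would then give $h_2=0$, contrary to (\ref{h2}). {\it For $\nu>2$ no such Hamiltonian has a normalizable eigenstate.}

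These results concern a test particle on a fixed background. They do not address back-reaction, including that of the horizon instability \cite{Aretakis}, or quantum fluctuations of the throat. We have not treated the crossing for $m<|q|$, and the sharp lifetime and the absence of eigenstates are shown only for $\nu>2$. Within these limits the proposal of \cite{K} holds in the exact black hole. Conformal quantum mechanics with a running coupling describes the passage through the interior, and it needs no information about the singularity until order $E^{2r_0-1}$.

\end{document}
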